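\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\J}{\mathfrak J}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\newcommand{\md}{\mathrm d}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
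\newcommand{\Co}{\mathrm C^{\circ}_G}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\s}{_{\mathrm s}}
\newcommand{\n}{_{\mathrm n}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Decomposition Varieties in Arbitrary Characteristic]
{Covering Relations and Intersection Cohomology for Lie Algebra Decomposition Varieties in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the covering relation for the closure order on the decomposition classes of the Lie algebra of a connected reductive group, over an algebraically closed field of any characteristic. Summerfield gave a necessary condition for a covering in good characteristic. We remove the restriction on the characteristic, and prove that the condition is also sufficient. Our main tool is a formula for all the local intersection cohomology groups of an arbitrary decomposition variety in terms of Springer representations. It takes the place of the parabolic constructions which are unavailable in bad characteristic.
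\end{abstract}
\maketitle

\section{Introduction}

Decomposition classes go back to the work of Borho and Kraft on sheets \cite{BK79}. Let $G$ be a connected reductive group over an algebraically closed field $\mathbb K$ of characteristic $p\geq0$, with Lie algebra $\g$. Let $\fC_G$ be the set of connected stabilisers $\Co z$ of semisimple elements $z\in\g$, ordered by inclusion. A \emph{datum} is a pair $(M;\cO)$, where $M\in\fC_G$ and $\cO$ is a nilpotent $M$-orbit in $\m=\operatorname{Lie}M$. Its \emph{decomposition class} is
\[
\J_G(M;\cO)=G\cdot\bigl(\z(\m)^{\reg}+\cO\bigr),\qquad
\z(\m)^{\reg}=\{z\in\z(\m)\mid \Co z=M\},
\]
and the closure of this class is a \emph{decomposition variety}. The classes form a finite set $\fD[G]$. For classes and for orbits we write $\preceq$ for the closure order, and $\lessdot$ for its covering relation.

If $M$ is a Levi subgroup, the decomposition variety can be described using a parabolic subgroup and Lusztig--Spaltenstein induction. This was done in \cite{BK79,B81} for $p=0$, in \cite{B98,PS18} under restrictions on $p$, and by Summerfield \cite[Theorem 3]{Su25} for all $p$. In good characteristic every $M\in\fC_G$ is a Levi subgroup, and \cite[Theorem 4]{Su25} shows that each edge of the Hasse diagram of $\fD[G]$ then has one of two forms. That theorem does not assert that every pair of these forms is an edge. In bad characteristic $M$ need not lie in any proper parabolic subgroup. Spaltenstein \cite{S82} studied sheets in this setting, mainly for classical groups. The appendix of \cite{Su25} finds the Hasse diagram for $\mathrm{Sp}_4$ by direct calculation, and leaves a general method open.

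We give a necessary and sufficient condition for an edge, for every $G$ and $p$. Our first step is to compute the intersection cohomology complex $\IC(\ov\J)$ of each decomposition variety. The variety itself is then recovered as the support of this complex.

Fix a maximal torus $T$, and call a datum $(M;\cO)$ \emph{standard} if $T\subseteq M$. Let $2d(\cO)$ be the codimension of $\cO$ in the nilpotent cone $\cN_\m$. The Springer representation of the Weyl group $W_M$ attached to $\cO$ and the constant local system occurs exactly once in degree $d(\cO)$ of the symmetric algebra on the characters of $T$. We denote this copy by $P(M;\cO)$. For $\J\in\fD[G]$ and $T\subseteq H\in\fC_G$, form the external direct sum
\[
\cR_H(\J)=\bigoplus P(M_1;\cO_1)
\]
over all standard data with $\J_G(M_1;\cO_1)=\J$ and $M_1\subseteq H$. The group $W_H$ acts on it, permuting the summands. Let $\cB^H_e$ denote the Springer fibre of $e$ for the group $H$. We normalise $\IC$ so that it begins in degree $0$. The following is proved in \S\ref{sec:IC}.

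\begin{maintheorem}\label{main:IC}
Suppose $\J=\J_G(M;\cO)$ and $d=d(\cO)$. Let $x=x\s+x\n\in\g$ with $x\s\in\ft$, and let $H=\Co x\s$. Then, for all $i\in\mathbb Z$,
\[
\cH^i_x\bigl(\IC(\ov\J)\bigr)\cong
\Hom_{W_H}\bigl(\cR_H(\J),\,\rH^{2d+i}(\cB^H_{x\n})\bigr).
\]
\end{maintheorem}

For $M=G$ this is the formula of Borho and MacPherson \cite{BM81}. For Levi subgroups $M$, the closest earlier results are those on parabolic induction in \cite{BM83} and \cite{L84}. We instead restrict the Grothendieck--Springer map to the subspace $\z(\m)\subseteq\ft$, which makes sense for every $M\in\fC_G$.

In \S\ref{sec:closure} we use this to remove the Levi-type hypothesis from \cite[Theorem 3]{Su25}. Given $M\subseteq H$ in $\fC_G$, we show that truncated induction from $W_M$ to $W_H$ carries $P(M;\cO)$ to the Springer representation of a nilpotent $H$-orbit $\Ind_\m^\h\cO$. This operation is transitive, preserves codimension, and is Lusztig--Spaltenstein induction when $M$ is a Levi subgroup of $H$.

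\begin{maintheorem}\label{main:closure}
Suppose $\J=\J_G(M;\cO)$ is any decomposition class.
\begin{itemize}
\item[(i)] $\displaystyle\ov\J=\bigcup_{z\in\z(\m)}G\cdot\Bigl(z+\ov{\Ind_\m^{\mathfrak c_\g z}\cO}\Bigr)$.
\item[(ii)] $\ov\J$ is the union of the classes $\J_G(H;\cO')$ with $M\subseteq H$ and $\cO'\preceq\Ind_\m^\h\cO$.
\item[(iii)] $\J$ is locally closed and smooth.
\end{itemize}
\end{maintheorem}

Our principal result is established in \S\ref{sec:edges}.

\begin{maintheorem}\label{main:edges}
Suppose $G$ is a connected reductive group in any characteristic, and $\J=\J_G(M;\cO)$. A decomposition class $\J'$ satisfies $\J'\lessdot\J$ if and only if one of the following holds:
\begin{itemize}
\item[(I)] $\J'=\J_G(H;\Ind_\m^\h\cO)$, where $H$ covers $M$ in $\fC_G$.
\item[(II)] $\J'=\J_G(M;\cO')$, where $\cO'\lessdot\cO$.
\end{itemize}
The two cases are mutually exclusive: $\dim\J-\dim\J'$ equals $1$ in case \textup{(I)}, and equals the even number $\dim\cO-\dim\cO'$ in case \textup{(II)}.
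\end{maintheorem}

The sufficiency of (II) needs an argument even for $p=0$. Orbits which are conjugate under $N_G(M)$ give the same class, and passing to the quotient of a poset by a group can destroy coverings. We show that this never happens for nilpotent orbits.

Theorem~\ref{main:edges} reduces the Hasse diagram to the closure order and the Springer representations of nilpotent orbits. We do not recompute these; see \cite{S82,PT26} and \cite{X12,X17} for what is known in bad characteristic. The appendix treats $G_2$ and all $\mathrm{Sp}_{2n}$ for $p=2$.

\section{Preliminaries}

\subsection{Notation}

Lie algebras of algebraic groups are written in fraktur, and the adjoint action with a dot. Fix a Borel subgroup $B=TU$. Let $\Phi$ be the root system and $W$ the Weyl group, and let $\dot w\in N_G(T)$ represent $w\in W$. For $T\subseteq M\in\fC_G$ we use $\Phi_M$, $W_M$ and the Borel subgroup $B\cap M$. Put $\cB=G/B$, and identify the flag variety $\cB^M$ with $MB/B$.

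Cohomology has coefficients in $\Ql$, with $\ell\neq p$, and Tate twists are ignored. Let $S=\bigoplus_dS^d$ be the symmetric algebra of $\mathrm X(T)\otimes\Ql$. Chern classes give $W$-equivariant surjections $S^d\to\rH^{2d}(\cB)$, compatible with restriction to $\cB^M$. They identify $\rH^*(\cB)$ with the coinvariant algebra. By Chevalley's theorem, $\rH^*(\cB)$ is the regular representation of $W$, and $S\cong S^W\otimes\rH^*(\cB)$ as graded $W$-modules, with cohomological degrees halved.

We say that a subspace $E\subseteq S^d$ \emph{survives on} a closed subset $Y\subseteq\cB$ if its image in $\rH^{2d}(Y)$ is non-zero. As $G$ is connected, this is unaffected by translating $Y$ by an element of $G$.

\subsection{Decomposition Classes}

We use the following results from \cite[\S\S2.4, 3.2--3.4, 4.2]{Su25}. Part (a) is due to Steinberg, and (d) builds on \cite[Proposition 2.7]{J04}.

\begin{lemma}\label{lem:facts}
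\leavevmode
\begin{itemize}
\item[(a)] For $z\in\ft$, the group $\Co z$ is reductive and contains $T$. Its Lie algebra is the centraliser $\mathfrak c_\g z$, and its roots are the $\alpha\in\Phi$ with $\md\alpha(z)=0$.
\item[(b)] If $T\subseteq M\in\fC_G$, then $\z(\m)=\{z\in\ft\mid M\subseteq\Co z\}$. Thus $\z(\m)$ is the disjoint union of the sets $\z(\h)^\reg$ with $M\subseteq H\in\fC_G$.
\item[(c)] The decomposition classes partition $\g$ into finitely many irreducible constructible sets, each stable under translation by $\z(\g)$. Two data give the same class if and only if they are $G$-conjugate. If $\J'\prec\J$, then $\dim\J'<\dim\J$.
\item[(d)] The map from $G$ to its adjoint group induces an isomorphism between the posets of nilpotent orbits.
\end{itemize}
\end{lemma}

Conjugacy of maximal tori shows that the standard data of a given class form a single $W$-orbit. Note also that $M\in\fC_H$ whenever $M\subseteq H$ both lie in $\fC_G$. In our notation, \cite[Theorem 1]{Su25} reads
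\begin{equation}\label{eq:dim}
\dim\J_G(M;\cO)=|\Phi|-2d(\cO)+\dim\z(\m).
\end{equation}

\subsection{Springer Fibres}

Let $\tilde\g=\{(x,gB)\in\g\times\cB\mid g^{-1}\cdot x\in\fb\}$. Let $\pi\colon\tilde\g\to\g$ be the projection, with fibres $\cB_x\subseteq\cB$. Let $\theta\colon\tilde\g\to\ft$ send $(x,gB)$ to the $\ft$-component of $g^{-1}\cdot x$. The next theorem holds in every characteristic. The last cases were settled in \cite{HS85}; see also \cite[\S\S2.8, 10]{J04} and \cite{X17}.

\begin{theorem}\label{thm:HS}
There are finitely many nilpotent $G$-orbits $\cO$, and $\dim\cB_e=d(\cO)$ for $e\in\cO$.
\end{theorem}

For $T\subseteq H\in\fC_G$, let $\h^\bullet$ be the open set of $y\in\h$ such that $\operatorname{ad}y$ is invertible on $\g/\h$. By Lemma~\ref{lem:facts}(a), it consists of the $y\in\h$ with $\Co y\s\subseteq H$. The $H$-orbits $H\dot v^{-1}B/B$, for $v\in W/W_H$, are closed and disjoint, and each is a copy of the flag variety of $H$. Write $\cB_y^v=\cB_y\cap H\dot v^{-1}B/B$.

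\begin{lemma}\label{lem:fibres}
\leavevmode
\begin{itemize}
\item[(i)] If $y\in\h^\bullet$, then $\cB_y=\bigsqcup_{v\in W/W_H}\cB_y^v$, and each $\cB_y^v$ is a copy of $\cB^H_y$.
\item[(ii)] If $x\s\in\ft$ and $H=\Co x\s$, then $\cB_x^1=\cB^H_{x\n}$, and $\theta(x,-)$ has the constant value $v\cdot x\s$ on $\cB_x^v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), conjugate by $H$ so that $y\s\in\ft$. If $gB\in\cB_y$, then $g^{-1}\cdot y\s$ is a semisimple element of $\fb$. We may therefore choose $g$ in its coset so that $g^{-1}\cdot y\s\in\ft$. Then $gTg^{-1}\subseteq\Co y\s\subseteq H$, whence $g\in HN_G(T)$. The last assertion of (i) holds because $\h\cap(\dot v^{-1}\cdot\fb)$ is the Lie algebra of the Borel subgroup $H\cap\dot v^{-1}B\dot v$ of $H$.

For (ii), let $g\in H\dot v^{-1}$. Then $g^{-1}\cdot x=v\cdot x\s+g^{-1}\cdot x\n$, and this lies in $\fb$ if and only if the nilpotent element $g^{-1}\cdot x\n$ lies in $\fu$.
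\end{proof}

\subsection{Perverse Sheaves}\label{sub:sheaves}

We refer to \cite{BBD82} and \cite[Chapter 8]{CG97}. If $X$ is an irreducible variety, then $\IC(X)$ has no cohomology in negative degrees, and $\cH^0\IC(X)$ is the direct image of the constant sheaf on the normalisation. Hence $\dim\cH^0_x\IC(X)$ is the number of branches of $X$ at $x$. Moreover, $\mathrm{IH}^0(X)$ is one-dimensional, and has non-zero image in $\cH^0_x\IC(X)$ for every $x\in X$.

Let $f\colon Y\to X$ be projective, with $Y$ smooth and irreducible of dimension $n$. If $\dim Y\times_XY=n$, then $f$ is semismall and $Rf_*\Ql[n]$ is a semisimple perverse sheaf. Base change and duality identify its endomorphisms with the dual of $\rH^{2n}_c(Y\times_XY)$. The dimension of this space is the number of $n$-dimensional irreducible components of $Y\times_XY$.

If $f$ is small onto its image, then $Rf_*\Ql[n]$ is the intermediate extension of its restriction to any dense open subset of $f(Y)$. Morphisms between two intermediate extensions correspond bijectively to morphisms between their restrictions.

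\section{Springer Theory over Subspaces}

For a vector subspace $\fa\subseteq\ft$, let $N_\fa$ be its setwise stabiliser in $W$. The variety $Y_\fa=\theta^{-1}(\fa)=G\times^B(\fa+\fu)$ is a vector bundle over $\cB$, of total dimension $n_\fa=|\Phi|+\dim\fa$. Let $\pi_\fa\colon Y_\fa\to\g$ be the restriction of $\pi$, with fibres $\cB_x^\fa$, and put $K_\fa=R\pi_{\fa*}\Ql$. This complex has stalks $\rH^*(\cB_x^\fa)$ and hypercohomology $\rH^*(\cB)$.

\subsection{Weyl Group Actions}

\begin{lemma}\label{lem:steinberg}
The variety $Y_\fa\times_\g Y_\fa$ has dimension $n_\fa$, with exactly $|N_\fa|$ irreducible components of that dimension.
\end{lemma}

\begin{proof}
The part lying over the $G$-orbit of $(B,\dot wB)$ in $\cB\times\cB$ is a vector bundle with fibre $(\fa\cap w\cdot\fa)\oplus(\fu\cap\dot w\cdot\fu)$. Its base has dimension $|\Phi|-\dim(\fu\cap\dot w\cdot\fu)$. It is therefore irreducible of dimension $|\Phi|+\dim(\fa\cap w\cdot\fa)$.
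\end{proof}

We next adapt Lusztig's construction of the Springer action \cite{L81}.

\begin{proposition}\label{prop:action}
There are actions of the groups $N_\fa$ on the complexes $K_\fa$ with the following properties.
\begin{itemize}
\item[(i)] The action of $W$ on $K_\ft$, called the Springer action, is the pull-back of the one for the adjoint group. The restriction morphism $K_\ft\to K_\fa$ is $N_\fa$-equivariant.
\item[(ii)] The induced action of $N_\fa$ on $\rH^*(\cB)$ is the usual one.
\item[(iii)] Suppose $x\s\in\ft$ and $H=\Co x\s$. Then $w\in W$ maps the summand $\rH^*(\cB_x^v)$ of $\rH^*(\cB_x)$ onto $\rH^*(\cB_x^{wv})$. The action of $W_H$ on $\rH^*(\cB_x^1)=\rH^*(\cB^H_{x\n})$ is the Springer action for $H$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume first that $\md\alpha\neq0$ for all $\alpha\in\Phi$, so that $T\in\fC_G$. This holds for adjoint groups, and is inherited by the groups $H$ in (iii).

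For $i\geq1$, the closed set $\g_i=\{x\mid\dim\cB_x\geq i\}$ does not meet $\ft^\bullet$, by Lemma~\ref{lem:fibres}. Each irreducible piece of $\tilde\g\times_\g\tilde\g$ in the proof of Lemma~\ref{lem:steinberg} has points over $\ft^\bullet$. Hence $\dim\g_i+2i<\dim\g$, and $\pi$ is small. Now consider
\[
f=(\pi,\theta)\colon\tilde\g\to\g\times\ft .
\]
Its image has finite fibres over $\g$ by Lemma~\ref{lem:fibres}, and its fibres lie in those of $\pi$. Thus $f$ is small onto its image as well.

The action map $U\times\ft^\bullet\to\ft^\bullet+\fu$ is an isomorphism, by induction on the height of roots. It follows that $(gT,t)\mapsto(g\cdot t,gB)$ identifies $G/T\times\ft^\bullet$ with $\theta^{-1}(\ft^\bullet)$. Let $W$ act on this variety by
\begin{equation}\label{eq:W}
w\cdot(gT,t)=(g\dot w^{-1}T,\,w\cdot t),
\end{equation}
and on $\g\times\ft$ through the second factor. Then $f$ is equivariant over $\g\times\ft^\bullet$. By smallness, the resulting $W$-equivariant structure on $Rf_*\Ql$ extends uniquely to all of $\g\times\ft$. We obtain $K_\fa$ by restricting $Rf_*\Ql$ to $\g\times\fa$ and pushing forward to $\g$. This defines the actions, and makes restriction to a smaller subspace equivariant. The map $\pi$ is the base change of its counterpart for the adjoint group, compatibly with \eqref{eq:W}. The two actions in (i) therefore agree over the dense open set $G\cdot\ft^\bullet$, and so everywhere.

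The restriction map $\rH^*(\cB)=\rH^*(\tilde\g)\to\rH^*(G/T\times\ft^\bullet)$ is equivariant by construction. It is also the pull-back from $\rH^*(G/T)=\rH^*(\cB)$, which is injective and equivariant for the usual action. This proves (ii) for $\fa=\ft$, and the general case follows from (i).

By Lemma~\ref{lem:fibres}(i), the restriction of $K_\ft$ to $\h^\bullet$ is a direct sum, indexed by $v\in W/W_H$, of copies of the corresponding complex for $H$. By smallness for $H$, morphisms between these summands are determined over the dense open set $H\cdot\ft^\bullet$. There the summand $v$ comes from the points $(h\dot v^{-1}T,v\cdot t)$ with $h\in H$ and $t\in\ft^\bullet$. Formula \eqref{eq:W} shows that $w$ carries the summand $v$ to the summand $wv$, and that $W_H$ acts on the summand $1$ by the Springer action for $H$. Since $H$ fixes $x\s$, translation by $x\s$ commutes with the action \eqref{eq:W} for $H$. The stalks at $x$ and $x\n$ of the complex for $H$ are therefore identified equivariantly, which proves (iii).

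For arbitrary $G$, let $Z$ be its scheme-theoretic centre, and put $\check G=(G\times T)/Z$ with $Z$ embedded antidiagonally. Then $G$ is a closed subgroup of $\check G$, with the same adjoint group. The maximal torus $\check T=(T\times T)/Z$ has character lattice $\{(\chi,\psi)\mid\chi-\psi\in\mathbb Z\Phi\}$. The roots $(\alpha,0)$ are primitive in this lattice, so the first case applies to $\check G$. For $\fa\subseteq\ft$, the varieties $Y_\fa$ for $G$ and $\check G$ coincide, and we use the actions already defined for $\check G$. Properties (i)--(iii) carry over, since the connected stabiliser of $x\s$ in $\check G$ is $H\check T$, which has the same adjoint group as $H$.
\end{proof}

\subsection{Summands and their Supports}

The case $\fa=0$ of the following argument is the usual proof of the Springer correspondence \cite{BM81,CG97}.

\begin{proposition}\label{prop:summand}
We have $K_\fa[n_\fa]\cong\bigoplus_EE\otimes\mathcal P_E$, where $E$ runs over the irreducible representations of $N_\fa$, and the $\mathcal P_E$ are pairwise non-isomorphic simple perverse sheaves.

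Suppose $X\subseteq\g$ is closed and irreducible, that $\cB_x^\fa$ is non-empty of dimension $d$ for generic $x\in X$, and that $\dim X+2d=n_\fa$. Then there is an irreducible $N_\fa$-submodule $E\subseteq S^d$ such that:
\begin{itemize}
\item[(i)] $\Hom_{N_\fa}(E,K_\fa)\cong\IC(X)[-2d]$.
\item[(ii)] $E$ occurs once in $S^d$, and does not occur in lower degrees.
\item[(iii)] An element $x\in\g$ lies in $X$ if and only if $E$ survives on $\cB_x^\fa$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:steinberg} and \S\ref{sub:sheaves}, $K_\fa[n_\fa]$ is a semisimple perverse sheaf and $\dim\End K_\fa=|N_\fa|$. The map $\Ql[N_\fa]\to\End K_\fa$ is injective, because $\Ql[W]$ acts faithfully on $\rH^*(\cB)$. It is therefore an isomorphism, which gives the first assertion.

We have $\cH^{2d}K_\fa=\cH^{-\dim X}(K_\fa[n_\fa])$. By the support conditions, only the summands $\mathcal P_E$ with support exactly $X$ contribute to this sheaf on a small enough dense open subset of $X$. There it is the direct sum of their irreducible local systems. The $d$th power of an ample class on $\cB$ gives a non-zero section, so one of these local systems is constant. Thus $\mathcal P_E=\IC(X)[\dim X]$ for some $E$, which is (i).

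Taking hypercohomology gives $\Hom_{N_\fa}(E,\rH^j(\cB))\cong\mathrm{IH}^{j-2d}(X)$. This is zero for $j<2d$ and one-dimensional for $j=2d$. Chevalley's theorem now yields (ii), and the copy of $E$ in $S^d$ maps isomorphically onto the copy in $\rH^{2d}(\cB)$. Finally, (i) identifies the restriction map
\[
\Hom_{N_\fa}\bigl(E,\rH^{2d}(\cB)\bigr)\to\Hom_{N_\fa}\bigl(E,\rH^{2d}(\cB_x^\fa)\bigr)
\]
with $\mathrm{IH}^0(X)\to\cH^0_x\IC(X)$. The latter is non-zero precisely when $x\in X$.
\end{proof}

\subsection{Springer Representations}

By Theorem~\ref{thm:HS}, Proposition~\ref{prop:summand} applies to $\fa=0$ and $X=\ov\cO$, for any nilpotent $G$-orbit $\cO$. We denote the resulting $W$-module by $P(G;\cO)\subseteq S^d$, where $d=d(\cO)$. By (i), distinct orbits give non-isomorphic modules.

Every summand of $K_0$ is $G$-equivariant. Hence $(\cH^{2d}K_0)|_\cO=\bigoplus E\otimes\mathcal L_E$, where the $\mathcal L_E$ are distinct irreducible local systems and $E$ runs over the modules for which $\mathcal P_E$ has support $\ov\cO$. Its global sections form a single copy of $P(G;\cO)$. Restriction from $\cB$ to $\cB_e$ factors through these sections, so
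\begin{equation}\label{eq:image}
\operatorname{im}\bigl(S^d\to\rH^{2d}(\cB_e)\bigr)\cong P(G;\cO)\qquad(e\in\cO).
\end{equation}
Thus $P(G;\cO)$ is the unique $W$-stable complement to the kernel of this map. This description is compatible with isomorphisms of triples $(G,B,T)$. Applying it to conjugation by $\dot w$ shows that $P(G;\cO)$ does not depend on the choice of $B\supseteq T$.

Replacing $G$ by $M$ defines $P(M;\cO)\subseteq S^{d(\cO)}$ for every standard datum, and the assignment $(M;\cO)\mapsto P(M;\cO)$ is $W$-equivariant. If $W_M\subseteq\Gamma\subseteq W$, then the $\Gamma$-submodule $\Gamma\cdot P(M;\cO)$ generated by $P(M;\cO)$ is irreducible. Indeed, by multiplicity one, $P(M;\cO)$ lies in a single summand of any decomposition of $S^{d(\cO)}$ into irreducible $\Gamma$-modules. This is the \emph{truncated induction} of Macdonald, Lusztig and Spaltenstein \cite{LS79}.

\section{Intersection Cohomology of Decomposition Varieties}\label{sec:IC}

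In this section and the next, fix a standard datum $(M;\cO)$, and write
\[
\J=\J_G(M;\cO),\quad \z=\z(\m),\quad d=d(\cO),\quad P=P(M;\cO),\quad N=N_\z .
\]
By Lemma~\ref{lem:facts}, $N$ is also the stabiliser of $\Phi_M$ in $W$.

\subsection{The Intersection Cohomology Complex}

\begin{theorem}\label{thm:IC}
We have $\IC(\ov\J)[-2d]\cong\Hom_N(N\cdot P,K_\z)$. Moreover, an element $x\in\g$ lies in $\ov\J$ if and only if $P$ survives on $\cB_x^\z$.
\end{theorem}

\begin{proof}
Take $y=z+e$ with $z\in\z^\reg$ and $e\in\cO$. For $v\in W$ we have $v\cdot z\in\z$ if and only if $\Phi_M\subseteq v\Phi_M$, that is, $v\in N$. By Lemma~\ref{lem:fibres},
\[
\cB_y^\z=\bigsqcup_{v\in N/W_M}\cB_y^v ,
\]
and this has dimension $d$ by Theorem~\ref{thm:HS}. In view of \eqref{eq:dim}, Proposition~\ref{prop:summand} applies to $\fa=\z$ and $X=\ov\J$. Let $E\subseteq S^d$ be the module that it provides.

The image of $E$ in $\rH^{2d}(\cB_y^\z)$ is non-zero and $N$-stable. By Proposition~\ref{prop:action}, $N$ permutes the summands $\rH^{2d}(\cB_y^v)$ transitively. Hence $E$ survives on $\cB_y^1=\cB_e^M$. By \eqref{eq:image} for $M$, the $W_M$-module $E$ has a quotient isomorphic to $P$. As $P$ occurs only once in $S^d$, we have $P\subseteq E$, and so $E=N\cdot P$.

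For any $x$, the kernel of $S^d\to\rH^{2d}(\cB_x^\z)$ is $N$-stable, so it contains $E$ if and only if it contains $P$. The second assertion now follows from Proposition~\ref{prop:summand}(iii).
\end{proof}

\subsection{Stalks}

\begin{proof}[Proof of Theorem~\ref{main:IC}]
Let $N_\cO\subseteq N$ be the stabiliser of $(M;\cO)$ in $W$. The $W_M$-modules $w\cdot P=P(M;\dot w\cdot\cO)$, for $w\in N/N_\cO$, are irreducible and pairwise non-isomorphic. Their sum is therefore direct, and $N\cdot P$ is induced from the $N_\cO$-module $P$. Put $V_v=\rH^{2d+i}(\cB_x^v)$ for $v\in W/W_H$. Theorem~\ref{thm:IC}, Lemma~\ref{lem:fibres} and Frobenius reciprocity give
\begin{equation}\label{eq:stalk}
\cH^i_x\IC(\ov\J)\cong\Hom_{N_\cO}\Bigl(P,\bigoplus_{v\cdot x\s\in\z}V_v\Bigr).
\end{equation}

Let $\Omega$ be the set of pairs $(\delta,v)$, where $\delta=(M_1;\cO_1)$ is a standard datum of $\J$, and $v\in W/W_H$ satisfies $v\cdot x\s\in\z(\m_1)$. By Proposition~\ref{prop:action}(iii), $W$ acts on
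\[
\bigoplus_{(\delta,v)\in\Omega}\Hom\bigl(P(\delta),V_v\bigr),
\]
compatibly with its diagonal action on $\Omega$. We compute the invariants in two ways. Since $W$ is transitive on the data $\delta$, we may fix $\delta=(M;\cO)$ and take $N_\cO$-invariants. This gives the right side of \eqref{eq:stalk}. Alternatively, we may fix $v=1$ and take $W_H$-invariants. The condition $x\s\in\z(\m_1)$ means that $M_1\subseteq H$, so this gives $\Hom_{W_H}(\cR_H(\J),V_1)$. By Proposition~\ref{prop:action}(iii), $V_1=\rH^{2d+i}(\cB^H_{x\n})$ with its Springer action.
\end{proof}

\begin{corollary}
We have $\mathrm{IH}^i(\ov\J)\cong\Hom_W(\cR_G(\J),\rH^{2d+i}(\cB))$. In particular, $\mathrm{IH}^*(\ov\J)$ vanishes in odd degrees and has total dimension $\dim\cR_G(\J)$.
\end{corollary}

\begin{proof}
Take hypercohomology in Theorem~\ref{thm:IC}. The module $\cR_G(\J)$ is induced from $N\cdot P$, and $\rH^*(\cB)$ is the regular representation.
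\end{proof}

\section{Induction and the Closure Order}\label{sec:closure}

\subsection{The Induced Orbit}

For Levi subgroups, Borho \cite{B81} characterised the induced orbit through the nilpotent elements of a decomposition variety. This property serves as a definition for the exotic module in \cite{ACEST26}, and we use it in the same way.

\begin{proposition}\label{prop:ind}
The set $\ov\J\cap\cN_\g$ is the closure of a single orbit $\Ind_\m^\g\cO$. Furthermore:
\begin{itemize}
\item[(i)] $d(\Ind_\m^\g\cO)=d(\cO)$ and $P(G;\Ind_\m^\g\cO)=W\cdot P$.
\item[(ii)] $\Ind_\m^\g\cO=\Ind_\h^\g\Ind_\m^\h\cO$ whenever $M\subseteq H\in\fC_G$.
\item[(iii)] If $M$ is a Levi subgroup, then $\Ind_\m^\g\cO$ is the Lusztig--Spaltenstein induced orbit.
\end{itemize}
\end{proposition}

\begin{proof}
For nilpotent $e$ we have $\cB_e^\z=\cB_e$, and the kernel of $S^d\to\rH^{2d}(\cB_e)$ is $W$-stable. By Theorem~\ref{thm:IC},
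\begin{equation}\label{eq:nil}
\ov\J\cap\cN_\g=\{e\in\cN_\g\mid W\cdot P\text{ survives on }\cB_e\}.
\end{equation}
This set contains $0$, since $N\cdot P$ embeds in $\rH^{2d}(\cB)$.

Let $\chi$ send an element of $\g$ to its characteristic polynomial under a fixed closed embedding of $G$ in a general linear group. Then $\chi(\ov\J)\subseteq\ov{\chi(\z)}$, and $\ov\J\cap\cN_\g$ is a non-empty fibre of $\chi|_{\ov\J}$. Its dimension is thus at least $\dim\J-\dim\z=|\Phi|-2d$. It therefore contains an orbit $\cO_1=G\cdot e$ with $\dim\cB_e\leq d$.

Since $W\cdot P$ survives on $\cB_e$, we have $d(\cO_1)=\dim\cB_e=d$. As $W\cdot P$ is irreducible, \eqref{eq:image} and multiplicity one give $W\cdot P=P(G;\cO_1)$. By Proposition~\ref{prop:summand}(iii) for $\fa=0$, the right side of \eqref{eq:nil} is $\ov{\cO_1}$. This proves the first assertion and (i).

Part (ii) follows from (i), because $W\cdot(W_H\cdot P)=W\cdot P$. For (iii), the set $\ov\J\cap\cN_\g$ is the closure of the Lusztig--Spaltenstein induced orbit by \cite[Theorem 3(i) and Lemma 6.3]{Su25}.
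\end{proof}

The definition of $\Ind_\m^\g\cO$ does not involve $T$, so it applies to all data.

\begin{remark}
The link between induced orbits and truncated induction originates in \cite{LS79}, and its role in bad characteristic appears in \cite{S82,L09}. For the dense class of a sheet, Proposition~\ref{prop:ind} gives the uniqueness of the nilpotent orbit conjectured in \cite[\S1.2]{S82}, and proved there for classical groups. Here we need it in order to state case (I) of Theorem~\ref{main:edges}.
\end{remark}

\subsection{Decomposition Varieties}

\begin{proof}[Proof of Theorem~\ref{main:closure}\textup{(i)} and \textup{(ii)}]
Let $x\in\g$ with $x\s\in\ft$. By Theorem~\ref{thm:IC} and Lemma~\ref{lem:fibres}, $x\in\ov\J$ if and only if $P$ survives on some $\cB_x^v$ with $v\cdot x\s\in\z$. Translation by $\dot v$ carries $\cB_x^v$ onto $\cB^1_{\dot v\cdot x}$. Thus $\ov\J$ consists of the conjugates of those elements $z+e$ for which $z\in\z$, $H=\Co z$, $e\in\cN_\h$, and $P$ survives on $\cB^H_e$.

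By Theorem~\ref{thm:IC} and Proposition~\ref{prop:ind} for the group $H$, the last condition says that $e\in\ov{\Ind_\m^\h\cO}$. This proves (i). Part (ii) follows on grouping the elements $z$ as in Lemma~\ref{lem:facts}(b).
\end{proof}

\subsection{Local Structure}

Two pointed varieties are \emph{smoothly equivalent} if they receive smooth morphisms from a common pointed variety. The following slice argument is standard; compare \cite{ACE21} for Jordan classes in groups.

\begin{proposition}\label{prop:local}
Suppose $x\in\ov\J$ and $H=\Co x\s$. Let $X_H$ be the union of the varieties $\ov{\J_H(M_1;\cO_1)}$, over all data $(M_1;\cO_1)$ of $\J$ with $M_1\subseteq H$. Then $(\ov\J,x)$ is smoothly equivalent to $(X_H,x\n)$.
\end{proposition}

\begin{proof}
We may assume $x\s\in\ft$. The action map $\mu\colon G\times\h^\bullet\to\g$ is smooth, since $[\g,y]+\h=\g$ for $y\in\h^\bullet$. In particular it is open, so taking preimages commutes with taking closures. For $y\in\h^\bullet$, the connected stabilisers of $y\s$ in $G$ and in $H$ agree. Hence $\J\cap\h^\bullet$ is the finite union of the sets $\J_H(M_1;\cO_1)\cap\h^\bullet$. It follows that $\mu^{-1}(\ov\J)=G\times(X_H\cap\h^\bullet)$, and so $(\ov\J,x)$ is smoothly equivalent to $(X_H,x)$. Finally, $X_H$ is stable under translation by $x\s\in\z(\h)$.
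\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:closure}\textup{(iii)}]
If $\J'\prec\J$, then $\ov{\J'}$ is a union of classes of smaller dimension than $\J$. So $\ov\J\setminus\J$ is the finite union of these closed sets, and $\J$ is open in $\ov\J$. By Proposition~\ref{prop:local}, the pointed varieties $(\ov\J,x)$ with $x\in\J$ are all smoothly equivalent. One of them is smooth at its base point, hence all are.
\end{proof}

This settles the question of local closedness raised in \cite[\S7.3]{Su25}.

\section{The Covering Relation}\label{sec:edges}

\subsection{Automorphisms and Nilpotent Orbits}

Here an automorphism is an automorphism of algebraic groups. We call a nilpotent orbit \emph{stable} if every automorphism preserves it. The next proof avoids the classification of nilpotent orbits in bad characteristic.

\begin{lemma}\label{lem:stable}
Suppose $G$ is simple and adjoint, and $\cO'\lessdot\cO$ are nilpotent orbits. Then at least one of $\cO'$ and $\cO$ is stable.
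\end{lemma}

\begin{proof}
Every automorphism is the product of an inner automorphism and a graph automorphism $\sigma$ preserving $B$ and $T$. We have $P(G;\sigma\cO)=\sigma P(G;\cO)$. In types $A_n$, $D_{2k+1}$ and $E_6$, a non-trivial graph automorphism acts on $\mathrm X(T)$ as $-w_0$, where $w_0$ is the longest element. It therefore preserves $P(G;\cO)$, and every orbit is stable. The only other type with a non-trivial graph automorphism is $D_n$, with $n\geq4$ even.

By Lemma~\ref{lem:facts}(d) we may describe the orbits using the connected group $\mathrm{SO}_{2n}$. Let $\tau$ be the graph automorphism which changes the sign of $\epsilon_n$, in the usual coordinates. Exactly $2q$ irreducible representations of $W$ are moved by $\tau$, where $q$ is the number of partitions of $n/2$ \cite[\S5.6]{GP00}. Hence $\tau$ moves at most $2q$ orbits. We now exhibit them.

For a partition $\lambda$ of $n$, let $e_\lambda$ be a regular nilpotent element for the Levi subgroup $L_\lambda=\prod_i\mathrm{GL}_{\lambda_i}\subseteq\mathrm{GL}_n\subseteq\mathrm{SO}_{2n}$, and let $\cO_\lambda$ be its $\mathrm{SO}_{2n}$-orbit. Its Jordan type on $\mathbb K^{2n}$ is $\lambda$ with each part repeated, so the orbits $\cO_\lambda$ and $\tau\cO_\lambda$ each determine $\lambda$. The centre of $L_\lambda$ is a torus with centraliser $L_\lambda$, and the stabiliser of $e_\lambda$ in $L_\lambda$ is unipotent modulo this torus. The centre is thus a maximal torus of the full stabiliser of $e_\lambda$. Consequently, $\cO_\lambda$ determines $L_\lambda$ up to conjugacy.

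Suppose that all parts of $\lambda$ are even. A signed permutation preserving the root system of $L_\lambda$ has constant sign on each block, so it lies in $W(D_n)$. Hence $L_\lambda$ and $\tau L_\lambda$ are not conjugate, and $\tau\cO_\lambda\neq\cO_\lambda$. There are $q$ such partitions. The corresponding orbits $\cO_\lambda$ and $\tau\cO_\lambda$ are therefore all the orbits moved by $\tau$.

Now suppose that neither $\cO'$ nor $\cO$ is stable. If $n>4$, both are moved by $\tau$, so they correspond to partitions $\lambda'$ and $\lambda$ with even parts. Comparing dimensions gives $\lambda'\neq\lambda$, and comparing ranks of powers on $\mathbb K^{2n}$ gives $\lambda'<\lambda$ in the dominance order. Choose $\mu\geq\lambda'$ covered by $\lambda$. It is obtained from $\lambda$ by moving one box, so it has an odd part. The closure order in $\mathfrak{gl}_n$ gives $\cO_{\lambda'}\prec\cO_\mu\prec\cO_\lambda$. As $\cO_\mu$ is not moved by $\tau$, we obtain $\cO'\prec\cO_\mu\prec\cO$, a contradiction.

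If $n=4$, the group of graph automorphisms is generated by conjugates of $\tau$. Every non-stable orbit is therefore an image of $\cO_{(2,2)}$ or $\cO_{(4)}$ under an automorphism. We have $\cO_{(2,2)}\prec\cO_{(3,1)}\prec\cO_{(4)}$, so $\cO_{(3,1)}$ is stable for reasons of dimension. Again $\cO'\prec\cO_{(3,1)}\prec\cO$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:aut}
Suppose $\sigma$ is an automorphism of a connected reductive group $M$, and $\cO'\lessdot\cO$ are nilpotent $M$-orbits. If $\sigma\cO'\preceq\cO$, then $\sigma\cO'\lessdot\cO$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:facts}(d) we may assume that $M=M_1\times\dots\times M_r$ with each $M_i$ simple and adjoint. The poset of nilpotent orbits is the product of those of the factors. After renumbering, $\cO=(\cO_1,\dots,\cO_r)$ and $\cO'=(\cO_1',\cO_2,\dots,\cO_r)$, with $\cO_1'\lessdot\cO_1$.

Let $Q$ be the set of nilpotent orbits of all the factors, taken modulo all isomorphisms $M_i\to M_j$, including those with $i=j$. The closure order induces a partial order on $Q$, along which dimension strictly increases. Put $a=[\cO_1']$ and $b=[\cO_1]$. Then $b$ covers $a$ in $Q$. Indeed, suppose $a<c<b$. If $\cO_1$ is stable, choose a representative of $c$ above $\cO_1'$; it then lies below $\cO_1$. Otherwise $\cO_1'$ is stable by Lemma~\ref{lem:stable}, and a representative of $c$ below $\cO_1$ lies above $\cO_1'$. Both cases contradict $\cO_1'\lessdot\cO_1$.

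Write $\sigma\cO'=(\mathcal A_1,\dots,\mathcal A_r)$, so that $\mathcal A_i\preceq\cO_i$ for all $i$. Since $\sigma$ permutes the factors, in the free abelian group on $Q$ we have
\[
\sum_i\bigl([\cO_i]-[\mathcal A_i]\bigr)=b-a .
\]
Draw an arrow from $[\mathcal A_i]$ to $[\cO_i]$ for each $i$ with $\mathcal A_i\neq\cO_i$. The arrows point strictly upwards, so there is no directed cycle. By the displayed equation, $a$ has one more outgoing than incoming arrow, $b$ has one fewer, and all other vertices are balanced. Following arrows from $a$ therefore leads to $b$. Deleting this path leaves a balanced graph with no directed cycle, which has no arrows. As $b$ covers $a$, the path itself is a single arrow.

Thus $\sigma\cO'$ and $\cO$ differ in just one coordinate $i$, with $[\mathcal A_i]=a$ and $[\cO_i]=b$. An orbit strictly between $\mathcal A_i$ and $\cO_i$ would give an element strictly between $a$ and $b$. Hence $\sigma\cO'\lessdot\cO$.
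\end{proof}

\subsection{Classification of the Edges}

\begin{lemma}\label{lem:hyperplane}
If $H$ covers $M$ in $\fC_G$, then $\z(\h)$ is a hyperplane in $\z(\m)$.
\end{lemma}

\begin{proof}
Assume $T\subseteq M$, and choose $\alpha\in\Phi_H\setminus\Phi_M$. Then $\fa=\z(\m)\cap\ker\md\alpha$ is a hyperplane in $\z(\m)$ containing $\z(\h)$. For generic $z\in\fa$, the roots of $\Co z$ are those whose differentials vanish on $\fa$. So $M\subsetneq\Co z\subseteq H$. This forces $\Co z=H$, and hence $\fa=\z(\h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:edges}]
By Theorem~\ref{main:closure}(ii), the classes $\J'\preceq\J$ are the classes $\J_G(H;\cO')$ with $M\subseteq H$ and $\cO'\preceq\Ind_\m^\h\cO$. For such a datum, \eqref{eq:dim} and Proposition~\ref{prop:ind}(i) give
\begin{equation}\label{eq:codim}
\dim\J-\dim\J'=\bigl(\dim\z(\m)-\dim\z(\h)\bigr)+\bigl(\dim\Ind_\m^\h\cO-\dim\cO'\bigr).
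\end{equation}
In particular, $\J'\prec\J$ unless $(H;\cO')=(M;\cO)$. The codimensions in the theorem follow from \eqref{eq:codim} and Lemma~\ref{lem:hyperplane}; nilpotent orbits have even dimension by Theorem~\ref{thm:HS}.

For necessity we can now argue as in \cite[\S8.2]{Su25}. Suppose $\J'=\J_G(H;\cO')\lessdot\J$, with $(H;\cO')$ as above. If $H=M$, then an orbit strictly between $\cO'$ and $\cO$ would give a class strictly between $\J'$ and $\J$. Hence (II) holds. If $H\neq M$, then $\J'\preceq\J_G(H;\Ind_\m^\h\cO)\prec\J$, so $\cO'=\Ind_\m^\h\cO$. Were there $H_0\in\fC_G$ with $M\subsetneq H_0\subsetneq H$, Proposition~\ref{prop:ind}(ii) would give $\J'\prec\J_G(H_0;\Ind_\m^{\h_0}\cO)\prec\J$. Hence (I) holds.

Conversely, in case (I) the dimensions of $\J'\prec\J$ differ by $1$, so $\J'\lessdot\J$. In case (II), suppose that $\J_G(M;\cO')\prec\J''\prec\J$. Two applications of Theorem~\ref{main:closure}(ii) provide data $(H;\cO'')$ for $\J''$ and $(H_1;\cO_1)$ for $\J_G(M;\cO')$ such that
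\[
M\subseteq H\subseteq H_1,\qquad \cO''\preceq\Ind_\m^\h\cO,\qquad \cO_1\preceq\Ind_\h^{\h_1}\cO''.
\]
The datum $(H_1;\cO_1)$ is conjugate to $(M;\cO')$. Therefore $M=H=H_1$, and $\cO_1=g\cdot\cO'$ for some $g\in N_G(M)$. We obtain $g\cdot\cO'\prec\cO''\prec\cO$, contrary to Proposition~\ref{prop:aut}.
\end{proof}

\subsection{Singularities along the Edges}

Following \cite{Su25}, we call the edges of type (I) \emph{semisimple} and those of type (II) \emph{nilpotent}.

\begin{corollary}\label{cor:sing}
Suppose $\J'\lessdot\J=\J_G(M;\cO)$ with $T\subseteq M$, and let $x\in\J'$. Keep the notation of Theorem~\ref{main:edges}.
\begin{itemize}
\item[(i)] If the edge is semisimple and $e\in\Ind_\m^\h\cO$, then the number of branches of $\ov\J$ at $x$ is $\dim\Hom_{W_H}(\cR_H(\J),\rH^{\mathrm{top}}(\cB^H_e))$.
\item[(ii)] If the edge is nilpotent and $e\in\cO'$, then $(\ov\J,x)$ is smoothly equivalent to $\bigl(\z(\m)+\bigcup\ov{\cO_1},\,e\bigr)$, where $\cO_1$ runs over the $N_G(M)$-conjugates of $\cO$ which cover $\cO'$.
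\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is the case $i=0$ of Theorem~\ref{main:IC}, since $\dim\cB^H_e=d(\cO)$. For (ii), apply Proposition~\ref{prop:local}. By Theorem~\ref{main:closure}(i) for the group $M$, the variety $X_M$ is the union of the closed sets $\z(\m)+\ov{\cO_1}$, over all $N_G(M)$-conjugates $\cO_1$ of $\cO$. Only those with $\cO'\preceq\cO_1$ pass through $e$, and these orbits cover $\cO'$ by Proposition~\ref{prop:aut}.
\end{proof}

\begin{thebibliography}{ACEST26}

\bibitem[ACE21]{ACE21} F. Ambrosio, G. Carnovale and F. Esposito, \emph{Local geometry of Jordan classes in semisimple algebraic groups}, J. London Math. Soc. 103 (2021); arXiv:1910.00251.

\bibitem[ACEST26]{ACEST26} F. Ambrosio, G. Carnovale, F. Esposito, N. Saunders and L. Topley, \emph{Sheets, Jordan classes and induced orbits in the exotic and enhanced modules}, arXiv:2602.02404.

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

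\bibitem[B81]{B81} W. Borho, \emph{\"Uber Schichten halbeinfacher Lie-Algebren}, Invent. Math. 65 (1981), 283--317.

\bibitem[BK79]{BK79} W. Borho and H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. 54 (1979), 61--104.

\bibitem[BM81]{BM81} W. Borho and R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981), 707--710.

\bibitem[BM83]{BM83} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.

\bibitem[B98]{B98} A. Broer, \emph{Lectures on decomposition classes}, in Representation Theories and Algebraic Geometry, Kluwer, 1998, 39--83.

\bibitem[CG97]{CG97} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[GP00]{GP00} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

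\bibitem[HS85]{HS85} D. F. Holt and N. Spaltenstein, \emph{Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic}, J. Austral. Math. Soc. Ser. A 38 (1985), 330--350.

\bibitem[J04]{J04} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. 228, Birkh\"auser, 2004, 1--211.

\bibitem[K11]{K11} S. Kato, \emph{Deformations of nilpotent cones and Springer correspondences}, Amer. J. Math. 133 (2011), 519--553.

\bibitem[L81]{L81} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem[L84]{L84} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

\bibitem[L09]{L09} G. Lusztig, \emph{Remarks on Springer's representations}, Represent. Theory 13 (2009), 391--400.

\bibitem[LS79]{LS79} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979), 41--52.

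\bibitem[PS18]{PS18} A. Premet and D. I. Stewart, \emph{Rigid orbits and sheets in reductive Lie algebras over fields of prime characteristic}, J. Inst. Math. Jussieu 17 (2018), 583--613.

\bibitem[PT26]{PT26} A. Premet and A. R. Thomas, \emph{Hesselink strata and closure orders in exceptional groups and Lie algebras}, arXiv:2612.30192.

\bibitem[S82]{S82} N. Spaltenstein, \emph{Nilpotent classes and sheets of Lie algebras in bad characteristic}, Math. Z. 181 (1982), 31--48.

\bibitem[Su25]{Su25} J. Summerfield, \emph{Lie algebra decomposition classes for reductive algebraic groups in arbitrary characteristic}, arXiv:2511.01440.

\bibitem[X12]{X12} T. Xue, \emph{Combinatorics of the Springer correspondence for classical Lie algebras and their duals in characteristic 2}, Adv. Math. 230 (2012); arXiv:0911.1350.

\bibitem[X17]{X17} T. Xue, \emph{Springer correspondence for exceptional Lie algebras and their duals in small characteristic}, J. Lie Theory 27 (2017); arXiv:1602.00340.

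\end{thebibliography}

\appendix

\section{Examples in Characteristic Two}

\subsection{Type $G_2$}

Let $\alpha$ be the short simple root and $\gamma$ the highest root. Modulo $2\mathrm X(T)$, the positive roots fall into three orthogonal pairs, each conjugate to $\{\alpha,\gamma\}$. Up to conjugacy, $\fC_G$ therefore consists of $T\subset M\subset G$, where $\Phi_M=\{\pm\alpha,\pm\gamma\}$. The group $M$ is not a Levi subgroup, and $N=W_M$.

The closure order and the Springer correspondence for $G$ are as in characteristic $0$ \cite{PT26,X17}. The nilpotent orbits form a chain $0\prec A_1\prec\tilde A_1\prec G_2(a_1)\prec G_2$, with $d=6,3,2,1,0$. An induced orbit is thus determined by its value of $d$.

Let $\phi_1$ be the reflection representation and $\phi_2$ the other two-dimensional irreducible representation. Let $\varepsilon_{\mathrm l}$ and $\varepsilon_{\mathrm s}$ be the linear characters whose value on a reflection is $-1$ exactly for the long, respectively short, roots. The top cohomology of the Springer fibre is $\phi_1\oplus2\varepsilon_{\mathrm l}$ for $G_2(a_1)$, and $\phi_2$ for $\tilde A_1$. For the four classes $\J=\J_G(M;M\cdot e)$ we obtain the table below. Its last column counts the branches along the semisimple edge, by Corollary~\ref{cor:sing}(i).
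\[
\begin{array}{c|c|c|c|c|c}
e&\dim\J&P(M;M\cdot e)&\cR_G(\J)&\Ind_\m^\g M\cdot e&\text{branches}\\ \hline
e_\alpha+e_\gamma&13&\langle1\rangle&1\oplus\phi_2&G_2&1\\
e_\alpha&11&\langle\gamma\rangle&\phi_1\oplus\varepsilon_{\mathrm l}&G_2(a_1)&3\\
e_\gamma&11&\langle\alpha\rangle&\phi_1\oplus\varepsilon_{\mathrm s}&G_2(a_1)&1\\
0&9&\langle\alpha\gamma\rangle&\phi_2\oplus\mathrm{sgn}&\tilde A_1&1
\end{array}
\]
By Theorem~\ref{main:edges}, the Hasse diagram has ten vertices and thirteen edges. Four semisimple edges appear in the table, and a fifth joins its first row to $\J_G(T;0)$. Each of $M$ and $G$ contributes four nilpotent edges.

\subsection{Symplectic Groups}

For $G=\mathrm{Sp}_{2n}$, the members of $\fC_G$ are the conjugates of the groups $\prod_i\mathrm{Sp}_{2n_i}$ with $\sum_in_i=n$, and their normalisers permute equal factors. The Springer correspondence is a bijection from the nilpotent orbits to the bipartitions $(\mu;\nu)$ of $n$ \cite{K11,X12}. The closure order is the dominance order on the sequences $(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$ \cite[\S3]{S82}.

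The module $P$ for $(\mu;\nu)$ is generated by a product of polynomials in disjoint sets of variables, one for each column. A column of $\mu$ contributes $\prod_{i<j}(\epsilon_i^2-\epsilon_j^2)$, and a column of $\nu$ contributes this times $\prod_i\epsilon_i$. Truncated induction therefore collects the columns; that is, it adds bipartitions part by part.

Hence $\fD[G]$ is the set of multisets of non-empty bipartitions of total size $n$. By Theorem~\ref{main:edges}, the classes covered by a given multiset are exactly those obtained in one of two ways:
\begin{itemize}
\item[(I)] replacing two members by their sum;
\item[(II)] replacing one member by a bipartition which it covers.
\end{itemize}
For $n=2$ this gives eight vertices, three semisimple edges and seven nilpotent edges, in agreement with \cite[Appendix A]{Su25}.

\end{document}
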